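\documentclass[11pt]{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rev}{\mathrm{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{A classification of the splitting methods that are\\ conjugate to unitary maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which splitting methods with complex coefficients are conjugate to a unitary map, for small step sizes, on every linear unitary problem. This happens if and only if complex conjugation acts on the coefficients as a cyclic shift. In that case the spectrum plays no role, the estimates are independent of the dimension, and an explicit step-size condition with optimal constant is available. Every other method is exponentially unstable for some pair of real symmetric matrices, with a growth rate whose order we identify. For the pseudo-spectral Schr\"odinger equation we obtain the same dichotomy, together with near-conservation of norm and energy for all times, uniformly in the mesh, under a sharp CFL condition.
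\end{abstract}

\section{Introduction}

This paper deals with the long-time stability of splitting methods for the linear equation
\begin{equation}\label{ode}
 i\frac{du}{dt}+Hu=0,\qquad H=A+B,\qquad u\in\C^N .
\end{equation}
One step of such a method replaces $\e^{ihH}$ by
\begin{equation}\label{split}
 S_h=\e^{iha_1A}\,\e^{ihb_1B}\cdots\e^{iha_sA}\,\e^{ihb_sB},\qquad a_j,b_j\in\C .
\end{equation}
All methods are assumed consistent, $\sum_j a_j=\sum_j b_j=1$. The order $p\ge1$ is the classical one: $S_h=\e^{ihH}+\cO(h^{p+1})$ for arbitrary matrices $A$, $B$.

For Hermitian $A$ and $B$, the exact flow conserves the norm $\mathcal M(u)=|u|^2$ and the energy $\mathcal H(u)=\langle u,Hu\rangle$. Real coefficients make $S_h$ unitary, but beyond order two they require backward steps. Complex coefficients allow any order with all $a_j>0$ \cite{BBM}, at the price of unitarity. One then hopes that $S_h$ is at least \emph{conjugate} (that is, similar) to a unitary matrix.

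This was shown for certain methods in the group SU(2) by Blanes, Casas and Escorihuela-Tom\`as \cite{BCE}. Bernier, Blanes, Casas and Escorihuela-Tom\`as \cite{SC} then studied \emph{symmetric-conjugate} methods, in which reading the coefficients backwards amounts to conjugating them. Their main theorem \cite[Theorem 3.1]{SC} implies that such a method is conjugate to a unitary matrix for small $h$ if $A$, $B$ are real and the eigenvalues of $H$ are real and simple. Multiple eigenvalues are allowed in \cite[Theorem 3.3]{SC}, provided the leading error term splits them. The error bound for the norm and the energy then drops from $\cO(h^p)$ to $\cO(h)$.

The same authors later introduced \emph{alternating-conjugate} methods $\Psi_h\widetilde\Psi_h$, where $\widetilde\Psi_h$ is $\Psi_h$ with conjugated coefficients \cite{AC}. They proved conjugacy for Hermitian $A$, $B$ when $H$ has simple eigenvalues \cite[Theorem 3.2]{AC}, and observed it numerically for repeated ones.\footnote{Repeated eigenvalues are discussed in an appendix of \cite{AC} through the structure of $\log S_h$. We have not been able to consult that appendix, and claim no priority for the qualitative statement that, for fixed matrices, alternating-conjugate methods tolerate repeated eigenvalues.} The three theorems just quoted give sufficient conditions. They rest on perturbation theory, so the admissible step sizes and the constants depend on spectral gaps.

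Here we find the exact condition on the coefficients under which every spectral hypothesis can be dropped. We call it (C): conjugating the coefficients must have the same effect as shifting them cyclically.
\begin{itemize}
\item Under (C), $S_h$ is conjugate to a unitary map for all Hermitian $A$, $B$ as soon as
\[
 |h|\,\big(\Delta_a\,d(A)+\Delta_b\,d(B)\big)<2\pi .
\]
Here $\Delta_a=\sum|a_j|$, $\Delta_b=\sum|b_j|$, and $d(\cdot)$ is the diameter of the spectrum. The constant $2\pi$ is optimal. For small steps, norm and energy are conserved up to $\cO(h^p)$ for all times, with constants independent of the dimension.
\item If (C) fails, there are real symmetric $A$, $B$ for which $S_h$ has an eigenvalue outside the unit disc for \emph{every} small $h\ne0$. This applies to all the new symmetric-conjugate methods whose coefficients are listed in \cite{SC}. We also classify the methods that work when the eigenvalues are simple, which gives a converse to the main theorem of \cite{SC}.
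\item For methods with $a_j>0$, the same dichotomy holds within the class of pseudo-spectral discretizations of the Schr\"odinger equation. Under (C), the estimates are uniform in the mesh.
\end{itemize}

Section \ref{s2} introduces the relevant symmetries and illustrates them on known methods. Section \ref{s3} contains the classification and its proof. Section \ref{s4} treats the Schr\"odinger equation and the optimality of the step-size condition.

\section{Cyclic symmetries in practice: some illustrative examples}\label{s2}

We regard a method as a word
\begin{equation}\label{word}
 w(X,Y)=\e^{a_1X}\e^{b_1Y}\cdots\e^{a_sX}\e^{b_sY}
\end{equation}
in the free product $\C*\C$, so that $S_h=w(ihA,ihB)$. Let $\widetilde w$ be the word with conjugated coefficients, and $w^\rev$ the word with its factors in reverse order. With the notation $S^{-*}=(S^*)^{-1}$, one has for real $h$
\begin{align}
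 \widetilde w(ihA,ihB)&=S_h^{-*}&&\text{if $A$, $B$ are Hermitian},\label{herm}\\
 \widetilde w^{\,\rev}(ihA,ihB)&=\overline{S}_h^{\,-1}&&\text{if $A$, $B$ are real}.\label{real}
\end{align}

Place the factors of $w$ on a circle. As long as it is possible, delete factors with coefficient zero and merge neighbours that carry the same letter. By consistency, the result can be written as in \eqref{word} with nonzero coefficients. This is the \emph{reduced form} of $w$, and it is conjugate to $w$. Two words are conjugate if and only if their reduced forms differ by a rotation of the stages $(a_j,b_j)$ \cite[Chapter IV, \S1]{LS}. From now on $s$, $a_j$, $b_j$, $\Delta_a$, $\Delta_b$ refer to the reduced form, with indices in $\Z/s\Z$, whereas $S_h$ and $p$ refer to the method as given.

Two symmetries will matter:
\begin{itemize}
\item[(C)] for some $k$ and all $j$, \ $a_{j+k}=\overline a_j$ and $b_{j+k}=\overline b_j$;
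\item[(R)] for some $k$ and all $j$, \ $a_{k-j}=\overline a_j$ and $b_{k-j-1}=\overline b_j$.
\end{itemize}
Condition (C) says that $\widetilde w$ is conjugate to $w$, and (R) that $\widetilde w$ is conjugate to $w^\rev$. Real and alternating-conjugate methods satisfy (C). Symmetric-conjugate methods satisfy (R).

Assume (C) and take $k\ge0$ minimal. If $k=0$, the coefficients are real. Otherwise the least period of the sequence $(a_j,b_j)$ divides $2k$ and exceeds $k$, so it equals $2k$. The reduced form is then
\begin{equation}\label{power}
 (v\widetilde v)^m,\qquad s=2km,\qquad v=\e^{a_1X}\e^{b_1Y}\cdots\e^{a_kX}\e^{b_kY}.
\end{equation}
In particular, \emph{a reduced word with a non-real coefficient and odd $s$ never satisfies} (C).

\paragraph{Order 3.} The scheme $S_h^{[3,1]}$ of \cite{SC} has the reduced stages $(\overline\alpha,\frac12)$, $(\alpha,\frac12)$, where $\alpha=\frac12+i\frac{\sqrt3}6$. It satisfies both (C) and (R). The scheme $S_h^{[3,2]}$ has $s=3$ and satisfies only (R). This agrees with their different behaviour in \cite[Figure 3]{SC}.

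\paragraph{Orders 4 to 6.} The scheme $S_h^{[4]}$ and all the methods of \cite[Tables 2 and 4]{SC} fail (C). Indeed $s$ is odd, except for $\mathcal{NB}_6^{*[4]}$ and $\mathcal{NB}_8^{*[5]}$. For these two, no nontrivial rotation preserves the real sequence $(a_j)$, and the $b_j$ are not all real.

\section{Numerical analysis of splitting methods with complex coefficients}\label{s3}

\subsection{Main results}

We write $\rho(\cdot)$ for the spectral radius, and set
\[
 \nu=\|A\|+\|B\|,\qquad \eta=|h|\,\nu .
\]

\begin{theorem}\label{t1}
Consider a method of order $p$ that satisfies {\rm(C)}. Let $A$, $B$ be Hermitian matrices of any size, or bounded self-adjoint operators on a Hilbert space.
\begin{itemize}
\item[(a)] $S_h$ is conjugate to a unitary operator whenever
\begin{equation}\label{step}
 |h|\,\big(\Delta_a\,d(A)+\Delta_b\,d(B)\big)<2\pi .
\end{equation}
\item[(b)] There are $\eta_0,C>0$, depending only on the method, such that for $\eta\le\eta_0$
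\[
 S_h=P_h\,\e^{ihH_h}P_h^{-1},\qquad H_h=H_h^*,\qquad \|P_h-I\|\le C\eta^p,\qquad \|H_h-H\|\le C\nu\eta^p .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{c1}
In the setting of Theorem \ref{t1}{\rm(b)}, for all $u$ and all $n\in\Z$,
\[
 |\mathcal M(S_h^nu)-\mathcal M(u)|\le C\eta^p|u|^2,\qquad
 |\mathcal H(S_h^nu)-\mathcal H(u)|\le C\nu\eta^p|u|^2 .
\]
Let $\omega$ be an eigenvalue of $H$, of any multiplicity, at distance $\gamma>0$ from the rest of the spectrum, and let $\Pi_\omega$ be its spectral projector. Then
\[
 \big||\Pi_\omega S_h^nu|-|\Pi_\omega u|\big|\le C(1+\nu/\gamma)\,\eta^p|u| .
\]
\end{corollary}

\begin{proof}
We have $S_h^n=\e^{inhH_h}+\cO(\eta^p)$ uniformly in $n$. The unitary group $\e^{itH_h}$ conserves $|u|$ and $\langle u,H_hu\rangle$, which gives the first two bounds. For the third, it suffices to find a projector $\Pi$ that commutes with $H_h$ and satisfies $\|\Pi-\Pi_\omega\|\le4\|H_h-H\|/\gamma$. If $\|H_h-H\|\le\gamma/4$, take the Riesz projector of $H_h$ for the circle $|z-\omega|=\gamma/2$ and use the resolvent identity. Otherwise take $\Pi=0$.
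\end{proof}

We turn to the converse. A pair $(A,B)$ is called \emph{unstable} for a method if $\rho(S_h)>1$ for all sufficiently small $h\ne0$.

\begin{theorem}\label{t2}
Let $N\ge10s$. In each of the following cases, all $N\times N$ pairs of the stated type are unstable, except for those in a proper real algebraic subset:
\begin{itemize}
\item[(a)] Hermitian pairs, if {\rm(C)} fails;
\item[(b)] real pairs, if {\rm(R)} fails;
\item[(c)] real symmetric pairs, if both {\rm(C)} and {\rm(R)} fail.
\end{itemize}
Moreover, whenever {\rm(C)} fails there is an unstable real symmetric pair.
\end{theorem}

\begin{corollary}[Classification]\label{c2}
Fix a class of pairs in the left column below, with matrices of arbitrary size. The following are equivalent:
\begin{itemize}
\item[(i)] for each pair in the class, $S_h$ is conjugate to a unitary matrix for all small $h$;
\item[(ii)] no pair in the class is unstable;
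\item[(iii)] the method satisfies the condition in the right column.
\end{itemize}
\begin{center}\rm
\begin{tabular}{l|l}
class of pairs $(A,B)$ & condition\\ \hline
Hermitian & (C)\\
Hermitian, $H$ with simple eigenvalues & (C)\\
real symmetric & (C)\\
real symmetric, $H$ with simple eigenvalues & (C) or (R)\\
real, $H$ with real and simple eigenvalues & (R)
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). The pairs for which $H$ has real and simple eigenvalues form a nonempty open set in each of the three spaces of Theorem \ref{t2}. Hence (ii) implies (iii).

Condition (C) gives (i) by Theorem \ref{t1}. For (R) we use the argument of \cite{SC,AC}. By \eqref{real}, the spectrum of $S_h$ is invariant under $\lambda\mapsto1/\overline\lambda$. The eigenvalues are $\e^{ih\omega_j}+\cO(h^2)$ with distinct real $\omega_j$. For small $h\ne0$ they are therefore simple, and this involution fixes each of them.
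\end{proof}

The next result measures the instability. View $w$ as a formal series in the noncommuting variables $X$, $Y$, and let $\cO_m$ denote a series with no terms of degree less than $m$. Define
\[
 q=\sup\{m:\ fw-\widetilde wf=\cO_{m+1}\text{ for some series $f$ with constant term }1\}.
\]
Taking $f=1$ shows that $q\ge p$. Deciding whether $q\ge m$ is a finite linear problem.

\begin{theorem}\label{t3}
The number $q$ is finite if and only if {\rm(C)} fails. In that case:
\begin{itemize}
\item[(a)] there are $\eta_0,C>0$, depending only on the method, such that for all Hermitian pairs, all $\eta\le\eta_0$ and all $n\in\Z$,
\[
 \|S_h^n\|\le(1+C\eta^p)\exp\big(C|n|\eta^{q+1}\big);
\]
\item[(b)] there are $c>0$ and a real symmetric pair of size at most $2(q+1)$ such that $\rho(S_h)\ge1+c|h|^{q+1}$ for all small $h$.
\end{itemize}
\end{theorem}

\paragraph{Remark.} The following comments indicate where the ideas come from.
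\begin{itemize}
\item The identity $S_h^{-*}=\Psi_h^{-1}S_h\Psi_h$ for $S_h=\Psi_h\widetilde\Psi_h$ is due to \cite{AC}, where it yields a symmetry of the spectrum. We read it as the exact conservation of the form $\langle u,\Psi_h^{-1}u\rangle$, whose real part is positive for small $h$. That definite invariant forms give stability, while indefinite ones allow colliding eigenvalues to leave the circle, is the principle of Krein's theory \cite{YS}.
\item The converse rests on the fact that traces distinguish cyclic words, which is well known for free groups (see \cite{LLM}). The proof of Theorem \ref{t3}(b) detects commutators in a way close to \cite{AKKN}. We prove the versions that we need.
\item We do not claim that the size $10s$ in Theorem \ref{t2} is optimal.
\end{itemize}

\subsection{Technical lemmas}

We write $\re F=\frac12(F+F^*)$.

\begin{lemma}\label{l1}
{\rm(i)} Let $S$ be invertible and $FS=S^{-*}F$. Then $S^*FS=F$. If moreover $Q=\re F\ge cI$ with $c>0$, then $Q^{1/2}SQ^{-1/2}$ is unitary.

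{\rm(ii)} If $F=\e^{Z_1}\cdots\e^{Z_r}$ with $\ell=\sum_j\|Z_j\|<\pi/2$, then $\re F\ge\e^{-\ell}\cos\ell\;I$.
\end{lemma}

\begin{proof}
(i) Multiply by $S^*$ and take Hermitian parts to get $S^*QS=Q$. Thus $Q^{1/2}SQ^{-1/2}$ is an invertible isometry.

(ii) For $|u|=1$ we have $Fu=y(1)$, where $y'=Z(t)y$, $y(0)=u$, and $Z$ is piecewise constant with $\int_0^1\|Z\|=\ell$. Then $|y(1)|\ge\e^{-\ell}$. The curve $y/|y|$ on the unit sphere has speed at most $\|Z(t)\|$, hence length at most $\ell$. Therefore $\re\langle u,y(1)\rangle\ge|y(1)|\cos\ell$.
\end{proof}

\begin{lemma}\label{l2}
Let $p\le m\le\infty$, and let $f$ be a series with constant term $1$ such that $fw-\widetilde wf=\cO_{m+1}$. Put $\psi(X)=f(X,0)^{-1}$ and $f^\circ=f\,\psi(\log w)$. Then
\[
 f^\circ w-\widetilde wf^\circ=\cO_{m+1},\qquad f^\circ=1+\cO_p .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\psi(\log w)$ commutes with $w$. Since $w(X,0)=\e^X$, we also have $f^\circ(X,0)=1$.

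Suppose that the lowest nonzero homogeneous part $f_j$ of $f^\circ-1$ has degree $j<p$. As $w-\widetilde w=\cO_{p+1}$, the part of degree $j+1$ of $f^\circ w-\widetilde wf^\circ$ is $[f_j,X+Y]$, so this commutator vanishes. Use $H=X+Y$ and $Y$ as free generators. Suppose some monomial of $f_j$ contains $Y$, and choose one that begins with $H^iY$ with $i$ maximal. Then $Hf_j$ contains a monomial beginning with $H^{i+1}Y$ and $f_jH$ does not, which is impossible. Hence $f_j=c(X+Y)^j$. Setting $Y=0$ gives $c=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l3}
Let $w_1,\dots,w_r$ and $w_1',\dots,w_r'$ be reduced words with $s$ stages each. Suppose that
\[
 \sum_i\tr w_i(X,Y)=\sum_i\tr w_i'(X,Y)
\]
for all complex matrices $X$, $Y$ of size at most $(2r+1)s$. Then $w_1$ is a rotation of some $w_i'$.
\end{lemma}

\begin{proof}
Let $Z$ be the $M\times M$ cyclic shift, $Z_{x,x+1}=1$ for $x\in\Z/M\Z$, and let $Y=\diag(y_x)$. For a word $w'$ with stages $(a'_j,b'_j)$, the coefficient of $t^M$ in $\tr w'(tZ,Y)$ is
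\begin{equation}\label{paths}
 \sum_{x'\in\Z/M\Z}\ \sum_{\substack{d'_1+\dots+d'_s=M\\ d'_j\ge0}}\ \prod_{j=1}^s\frac{(a'_j)^{d'_j}}{d'_j!}\ \exp\Big(\sum_{j=1}^sb'_j\,y_{x'+d'_1+\dots+d'_j}\Big).
\end{equation}
Exponentials of distinct linear forms in $y$ are linearly independent, so we may compare their coefficients.

Let $a,b\in\C^s$ be the coefficient vectors of $w_1$. Fix integers $d_1,\dots,d_s\ge1$ with sum $M\le(2r+1)s$, and put $x_j=d_1+\dots+d_j$. The form $\sum_jb_jy_{x_j}$ involves exactly $s$ variables. A term of \eqref{paths} with this exponent must visit each point $x_j$ once, and it goes round the circle once. It therefore visits them in their cyclic order. This means that $d'_{j+k}=d_j$ and $b'_{j+k}=b_j$ for some $k\in\Z/s\Z$. Conversely, each $k$ with $b'_{\cdot+k}=b$ gives exactly one such term, of weight $\prod_j(a'_{j+k})^{d_j}/d_j!$.

Let $L$ be the list, with repetitions, of the $a$-vectors of those rotations of $w_1,\dots,w_r$ whose $b$-vector is $b$. Define $L'$ in the same way from $w_1',\dots,w_r'$. We have shown that
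\[
 \sum_{\alpha\in L}\alpha_1^{d_1}\cdots\alpha_s^{d_s}=\sum_{\alpha\in L'}\alpha_1^{d_1}\cdots\alpha_s^{d_s}
 \qquad\text{whenever } d_j\ge1,\ \ \sum_jd_j\le(2r+1)s .
\]
Each list has at most $rs$ entries, and $a\in L$. Suppose $a\notin L'$. Choose a polynomial $P$ of degree less than $2rs$ with $P(a)\ne0$ that vanishes at all entries of $L$ and $L'$ other than $a$. The sum of $\alpha_1\cdots\alpha_sP(\alpha)$ is then nonzero over $L$ and zero over $L'$, a contradiction. Thus $a\in L'$, as required.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) We may assume that $w$ is reduced. Adding real multiples of $I$ to $A$ and $B$ multiplies $S_h$ by a scalar of modulus one. So we may also assume $\|A\|=d(A)/2$ and $\|B\|=d(B)/2$.

If the coefficients are real, there is nothing to prove. Otherwise $w$ has the form \eqref{power}, and $v^{-1}w=\widetilde wv^{-1}$. By \eqref{herm}, the operator $F=v(ihA,ihB)^{-1}$ satisfies $FS_h=S_h^{-*}F$. It is a product of exponentials whose exponents have total norm
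\[
 \ell=|h|\sum_{j\le k}\big(|a_j|\,\|A\|+|b_j|\,\|B\|\big)=\frac{|h|}{4m}\big(\Delta_a\,d(A)+\Delta_b\,d(B)\big)<\frac\pi2 .
\]
Lemma \ref{l1} gives the result.

(b) Write $w=\xi w_0\xi^{-1}$, where $w_0$ is reduced and $\xi$ is the word produced by the reduction. Let $v$ consist of the first $k$ stages of $w_0$, so that $\widetilde w_0=v^{-1}w_0v$. Then $g=\xi v\widetilde\xi^{-1}$ satisfies $\widetilde w=g^{-1}wg$. Define $\kappa$ by $g(X,0)=\e^{\kappa X}$. Lemma \ref{l2}, applied to $g^{-1}$, shows that
\begin{equation}\label{deff}
 f=g^{-1}\e^{\kappa\log w}\qquad\text{satisfies}\qquad fw=\widetilde wf,\quad f=1+\cO_p .
\end{equation}
The series $f$ and $\log w$ have convergent scalar majorants that depend only on the method. For $\eta\le\eta_0$, the operator $F=f(ihA,ihB)$ is therefore well defined, and
\[
 FS_h=S_h^{-*}F,\qquad F=I+\cO(\eta^p),\qquad \log S_h=ihH+\cO(\eta^{p+1}).
\]
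Put $P_h=(\re F)^{-1/2}=I+\cO(\eta^p)$. By Lemma \ref{l1}, $P_h^{-1}S_hP_h$ is unitary. It is close to $I$, so its logarithm $P_h^{-1}(\log S_h)P_h$ is skew-adjoint. Calling this logarithm $ihH_h$, we get $H_h=H+\cO(\nu\eta^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For real $h$ set
\begin{equation}\label{phi}
 \varphi(h;A,B)=\tr S_h-\overline{\tr S_h^{-1}}=\sum_{\lambda}\big(\lambda-1/\overline\lambda\,\big),
\end{equation}
where $\lambda$ runs over the eigenvalues of $S_h$, counted with multiplicity. In all three cases $\tr H$ is real, so $|\det S_h|=1$. Hence $\rho(S_h)\le1$ forces all eigenvalues onto the unit circle, and then $\varphi=0$.

The function $\varphi$ is an everywhere convergent power series in $h$, with coefficients that are polynomials on the real vector space of pairs under consideration. If one of these polynomials does not vanish at $(A,B)$, then $\varphi(h;A,B)\ne0$ for all small $h\ne0$, and the pair is unstable. It remains to show that $\varphi\equiv0$ forces the stated symmetry. Note that $\varphi\equiv0$ in size $N$ implies the same in smaller sizes, by padding with zeros.

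(a) By \eqref{herm}, $\varphi\equiv0$ means that $\tr w=\tr\widetilde w$ on skew-Hermitian pairs. Both sides are holomorphic, so they agree on all complex pairs. Lemma \ref{l3} with $r=1$ gives (C).

(b) In the same way, \eqref{real} yields $\tr w=\tr\widetilde w^{\,\rev}$ on all complex pairs, and Lemma \ref{l3} gives (R).

(c) To a Hermitian matrix $A=A_1+iA_2$, with $A_1$, $A_2$ real, we associate
\begin{equation}\label{double}
 A^\sharp=\begin{pmatrix}A_1&-A_2\\A_2&A_1\end{pmatrix}.
\end{equation}
This matrix is real symmetric, and a fixed unitary change of basis turns it into $A\oplus A^T$. Also $\tr w(X^T,Y^T)=\tr w^\rev(X,Y)$. Evaluating $\varphi\equiv0$ at $(A^\sharp,B^\sharp)$, we find
\[
 \tr w+\tr w^\rev=\tr\widetilde w+\tr\widetilde w^{\,\rev}
\]
on skew-Hermitian pairs of size at most $5s$, and hence on all complex pairs of these sizes. By Lemma \ref{l3} with $r=2$, the word $w$ is conjugate to $\widetilde w$ or to $\widetilde w^{\,\rev}$. So (C) or (R) holds.

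Finally, if (C) fails, take an unstable Hermitian pair $(A,B)$ from (a). The spectrum of $S_h$ for $(A^\sharp,B^\sharp)$ contains the spectrum for $(A,B)$, so this real symmetric pair is unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $m$ be an integer with $p\le m\le q$. By Lemma \ref{l2} and truncation, there is a polynomial $f=1+\cO_p$ with $fw-\widetilde wf=\cO_{m+1}$. For a Hermitian pair, $F=f(ihA,ihB)$ then satisfies $F=I+\cO(\eta^p)$ and
\begin{equation}\label{defect}
 S_h^*FS_h-F=S_h^*\big(FS_h-S_h^{-*}F\big)=\cO(\eta^{m+1}).
\end{equation}
Each step thus multiplies $\langle u,(\re F)u\rangle$ by $1+\cO(\eta^{m+1})$. This proves the bound in (a) with $m$ in place of $q$.

If $q=\infty$, this bound shows that the eigenvalues of $S_h$ have modulus $1+\cO(h^m)$ for every $m$. By \eqref{phi}, $\varphi$ vanishes to infinite order at $h=0$. Hence $\varphi\equiv0$ on Hermitian pairs, and (C) holds by the preceding proof. Conversely, (C) gives $q=\infty$ by \eqref{deff}.

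Now let $q<\infty$. Taking $m=q$ proves (a). For (b), let $R$ be the part of degree $q+1$ of $fw-\widetilde wf$, written in the generators $H=X+Y$ and $Y$. It is not of the form $[y,H]$ with $y$ homogeneous of degree $q$, for otherwise $f-y$ would contradict the maximality of $q$. Since $R$ vanishes for $Y=0$, each of its monomials contains $Y$. Moving the final powers of $H$ to the front, we can write
\[
 R=[y,H]+\sum_{r=1}^{q+1}\ \sum_{i_1,\dots,i_r\ge0}c_{i_1\dots i_r}\,H^{i_1}Y\cdots H^{i_r}Y ,
\]
and some $c_{i_1\dots i_r}$ is nonzero. Fix such an $r$. Substitute $H=\diag(\lambda_1,\dots,\lambda_r)$ and an $r\times r$ matrix $Y$, and consider the entry $R_{11}$, to which $[y,H]$ does not contribute. When $Y$ is $t$ times the cyclic shift, the coefficient of $t^r$ in $R_{11}$ is $\sum c_{i_1\dots i_r}\lambda_1^{i_1}\cdots\lambda_r^{i_r}$. So $R_{11}$ is a nonzero polynomial in $(\lambda,Y)$. We can therefore choose distinct real $\lambda_j$ and a Hermitian $Y=B$ with $R_{11}\ne0$. Put $A=H-B$.

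Since $(S_h-I)/(ih)\to H$, the matrix $S_h$ has an eigenvector $u_h$ that tends to the first basis vector. Let $\mu_h$ be its eigenvalue. By \eqref{defect},
\[
 (|\mu_h|^2-1)\,\langle u_h,Fu_h\rangle=(ih)^{q+1}\big(R_{11}+o(1)\big).
\]
Hence $\big||\mu_h|-1\big|\ge c'|h|^{q+1}$ for small $h$, with $c'>0$. As $|\det S_h|=1$, it follows that $\rho(S_h)\ge1+c|h|^{q+1}$. Passing to $(A^\sharp,B^\sharp)$ completes the proof.
\end{proof}

\subsection{Applications to symmetric-conjugate methods}

For a symmetric-conjugate method $\widetilde w=w^\rev$, so (C) says that the reduced word is a rotation of its own reversal. For real symmetric pairs, the simplicity hypothesis in the main theorem of \cite{SC} can thus be removed exactly for the methods that are \emph{palindromic on the circle}.

For all other symmetric-conjugate methods, the step-size threshold in that theorem has no positive lower bound on the real symmetric pairs with $\nu\le1$ and simple eigenvalues. To see this, take an unstable pair with $\nu<1$, fix any small $h$, and perturb the pair so that the eigenvalues of $H$ become simple. The inequality $\rho(S_h)>1$ survives a small enough perturbation.

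The growth is slow, however. If $p$ is even, the leading error term of $w$ is a Lie polynomial of odd degree, which is unchanged by reversal. Hence $w-\widetilde w=\cO_{p+2}$ and $q\ge p+1$. By Theorem \ref{t3}, the numerical solution stays bounded for times of order $|h|^{-p-1}$, whatever the spectrum.

Finally, the remedy proposed in \cite{AC} always works. If $\Psi_h$ has order $p$, then $\Psi_{h/2}\widetilde\Psi_{h/2}$ has order at least $p$ and satisfies (C). By \cite{BBM}, Theorem \ref{t1} therefore covers methods of arbitrarily high order with all $a_j>0$.

\section{Splitting methods for the Schr\"odinger equation}\label{s4}

Consider $i\partial_t\psi=-\frac12\partial_x^2\psi+V\psi$ on $\R/2\pi\Z$, with a real potential $V(x)=\sum_m\hat V_m\e^{imx}$. In the Fourier basis, the pseudo-spectral discretization with $N$ points gives the matrices
\begin{equation}\label{ps}
 A=\diag(k^2/2)_{-N/2<k\le N/2},\qquad B=\sum_m\hat V_mU_N^m ,
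\end{equation}
where $U_N$ is the cyclic shift $k\mapsto k+1$ of the modes. The equation is \eqref{ode} with time reversed. This is immaterial, because we allow both signs of $h$.

\subsection{Main results}

For a Hermitian matrix $A\ge0$, put $\Lambda=I+A$ and $|u|_r=|\Lambda^ru|$. We denote the corresponding operator norms by $\|\cdot\|_r$. For \eqref{ps}, $|\cdot|_r$ is the discrete $H^{2r}$ norm. Reduction modulo $N$ does not increase $|k|$, and $1+(|k|+|m|)^2/2\le(2+m^2)(1+k^2/2)$. Hence $\|B\|_r\le\sum_m|\hat V_m|(2+m^2)^r$, uniformly in $N$. The next theorem thus applies to \eqref{ps} for every smooth $V$, under the CFL condition $|h|N^2/8\le2\pi-\delta$.

\begin{theorem}\label{t4}
Consider a method of order $p$ that satisfies {\rm(C)} and in which all coefficients of $A$ are real. Let $0<\delta<2\pi$ and $c_B>0$. There are $h_0,C>0$, depending only on the method, $\delta$ and $c_B$, with the following property. If $A\ge0$ and $B$ are Hermitian matrices such that
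\[
 \|B\|_r\le c_B\quad(r=0,\dots,p+1),\qquad |h|\le h_0,\qquad |h|\,\|A\|\le2\pi-\delta,
\]
then for all $u$ and all $n\in\Z$,
\begin{gather*}
 |S_h^nu|_r\le C|u|_r\qquad(r=0,\dots,p+1),\\
 |\mathcal M(S_h^nu)-\mathcal M(u)|+|\mathcal H(S_h^nu)-\mathcal H(u)|\le C|h|^p\,|u|\,|u|_{p+1}.
\end{gather*}
\end{theorem}

For splitting methods with real coefficients, the use of a modified energy to control Sobolev norms goes back to Debussche and Faou \cite{DF}; see also \cite{Faou}. The next two theorems show that, when $a_j>0$, neither (C) nor the CFL condition can be relaxed.

\begin{theorem}\label{t5}
If all $a_j>0$ and {\rm(C)} fails, there are $N$ and a real trigonometric polynomial $V$ for which the pair \eqref{ps} is unstable.
\end{theorem}

Call a method \emph{primitive} if no nontrivial rotation fixes its reduced form. Up to conjugation, any method consists of $m$ steps of size $h/m$ of a primitive one.

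\begin{theorem}\label{t6}
Consider a primitive method that satisfies {\rm(C)}, with all $a_j>0$ and some $b_j\notin\R$. There is a diagonal matrix $A$ with spectrum in $[0,2\pi]$, and there are real symmetric matrices $B$ of arbitrarily small norm, such that $\rho(S_1)>1$.
\end{theorem}

Here $\Delta_a=1$. So for \emph{each} of these methods the constant $2\pi$ in \eqref{step} is the best possible. Replacing $(A,B)$ by $(A/h,B/h)$ shows that Theorem \ref{t4} is false for $\delta=0$.

\subsection{A technical lemma}

Let all $a_j>0$. The points $c_j=a_1+\dots+a_j$ are then distinct in $\R/\Z$, and
\begin{equation}\label{inter}
 w(X,Y)=\Big(\prod_{j=1}^s\exp\big(b_j\,\e^{c_jX}Y\e^{-c_jX}\big)\Big)\,\e^X
\end{equation}
for reduced $w$, with the factors ordered from left to right. Following the control-theoretic viewpoint of \cite{BBM}, we encode the method by the measure $\beta=\sum_jb_j\delta_{c_j}$ on $\R/\Z$. We set
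\[
 \hat\beta(m)=\sum_jb_j\e^{2\pi imc_j},\qquad \Sigma=\{m\in\Z:\hat\beta(m)\ne0\}.
\]
Let $\beta'$ be the measure with weights $\overline b_j$. A translation that preserves the set $\{c_j\}$ also preserves its cyclic order and its gaps. Hence (C) holds if and only if $\beta'$ is a translate of $\beta$, and the method is primitive if and only if no nontrivial translation fixes $\beta$. Part (ii) below adapts the classical fact that higher-order correlations determine a function up to translation \cite{AK}.

\begin{lemma}\label{l4}
{\rm(i)} The finite sums of elements of $\Sigma$ form a group $d\Z$ with $d\ge1$. For a primitive method, $d=1$.

{\rm(ii)} If $\prod_l\hat\beta(m_l)=\prod_l\hat\beta'(m_l)$ for all finite families of integers with $\sum_lm_l=0$, then {\rm(C)} holds.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, there is a sequence of integers $n\to+\infty$ along which $\e^{2\pi inc_j}\to1$ for all $j$. Along it, $\hat\beta(\pm n)\to1$ and $\hat\beta'(\pm n)\to1$.

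(i) The set $\Sigma$ thus contains integers of both signs. An additive semigroup of integers with this property is a group $d\Z$. Translation by $1/d$ leaves all Fourier coefficients of $\beta$ unchanged, so it fixes $\beta$.

(ii) By (i), any finite family in $\Sigma$ can be completed within $\Sigma$ to a family with sum zero. The hypothesis then shows that $\hat\beta'\ne0$ on $\Sigma$. Exchanging $\beta$ and $\beta'$, we see that $\hat\beta'=0$ off $\Sigma$. Put $\chi=\hat\beta'/\hat\beta$ on $\Sigma$. Two families with the same sum have a common completion, so $\prod_l\chi(m_l)$ depends only on $\sum_lm_l$. Hence $\chi$ extends to a homomorphism $d\Z\to\C\setminus\{0\}$. It tends to $1$ along the above sequence, so $|\chi|=1$. Therefore $\hat\beta'(m)=\e^{2\pi im\tau}\hat\beta(m)$ for some real $\tau$ and all $m$, and $\beta'$ is a translate of $\beta$.
\end{proof}

\subsection{Proofs of the theorems}

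\begin{proof}[Proof of Theorem \ref{t4}]
We take $h>0$. For $h<0$, reflect the arc and the cut below in the real axis. Throughout, $0\le t\le h$ and $0\le r\le p+1$.

\emph{Step 1: an invariant form.} Take $g$ and $\kappa$ as in \eqref{deff}, and put $G_t=g(itA,itB)$. By construction, the coefficients of $X$ in $g$ are real, and so is $\kappa$. For real $a$, the matrix $\e^{itaA}$ is an isometry for each norm $|\cdot|_r$. Also $\|\e^{itbB}-I\|_r\le Ct$ for each coefficient $b$. Hence
\[
 \|S_t-\e^{itA}\|_r+\|G_t^{-1}-\e^{-it\kappa A}\|_r\le Ct .
\]
The spectrum of $\e^{itA}$ lies on the arc $\{\e^{i\theta}:0\le\theta\le2\pi-\delta\}$. Use the branch of the logarithm with $-\delta/2<\arg z<2\pi-\delta/2$, and fix a contour that surrounds the arc within the cut plane. On this contour $\|(z-\e^{itA})^{-1}\|_r\le C$. For small $h_0$, the contour also surrounds the spectrum of $S_t$, and a Neumann series gives
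\[
 \|(z-S_t)^{-1}-(z-\e^{itA})^{-1}\|_r\le Ct .
\]
Define $\log S_t$ and $S_t^\kappa$ by Cauchy integrals over the contour, and put $F_t=G_t^{-1}S_t^\kappa$ and $K=(ih)^{-1}\log S_h$. Then
\begin{equation}\label{FK}
 \|F_h-I\|_r\le Ch,\qquad \|K-A\|_r\le C,\qquad S_h^*F_hS_h=F_h,\qquad KS_h=S_hK .
\end{equation}

\emph{Step 2: bounds for all times.} For small $h_0$ we have $\frac12I\le\re F_h\le2I$, so $|S_h^nu|\le2|u|$. Suppose the bound $|S_h^nu|_r\le C|u|_r$ holds for some $r\le p$. By \eqref{FK},
\[
 |S_h^nu|_{r+1}=|\Lambda S_h^nu|_r\le|S_h^nKu|_r+C|S_h^nu|_r\le C|Ku|_r+C|u|_r\le C|u|_{r+1}.
\]
The first assertion follows by induction.

\emph{Step 3: accuracy.} Each $t$-derivative of $S_t$ or $G_t^{-1}$ inserts one factor $A$ or $B$. Thus, for $r+j\le p+1$,
\[
 |\partial_t^jT_t\,u|_r\le C|u|_{r+j}
\]
when $T_t$ is $S_t$ or $G_t^{-1}$. By the Leibniz rule, the same holds for the resolvent of $S_t$ on the contour, and therefore for $\log S_t$ and $F_t$. Our branch is the principal one near $z=1$. So the Taylor series of $F_t$ and $\log S_t$ at $t=0$ are $f(itA,itB)$ and $(\log w)(itA,itB)$, where $f=1+\cO_p$ and $\log w=X+Y+\cO_{p+1}$. Taylor's formula with integral remainder yields
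\[
 |(F_h-I)u|\le Ch^p|u|_p,\qquad |(K-H)u|\le Ch^p|u|_{p+1}.
\]
Since $F_hK-H=F_h(K-H)+(F_h-I)H$, we also get $|(F_hK-H)u|\le Ch^p|u|_{p+1}$.

By \eqref{FK}, $S_h$ conserves $\langle u,F_hu\rangle$ and $\langle u,F_hKu\rangle$ exactly. These quantities differ from $\mathcal M(u)$ and $\mathcal H(u)$ by at most $Ch^p|u||u|_{p+1}$. Together with Step 2, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
We assume that no pair \eqref{ps} with a trigonometric potential is unstable, and we derive (C). We may take $w$ reduced.

Let $N=LM$ with $L$ and $M$ odd, and let $V(x)=W(Lx)$, where $W$ is a real trigonometric polynomial. Fix an integer $k_0$ with $|k_0|<L/2$, and put $\theta=k_0/L$. The modes $k=Lm+k_0$ with $|m|<M/2$ span a subspace that is invariant under $A$ and $B$. On it, these matrices act as
\[
 \tfrac12L^2(D+\theta)^2\quad\text{and}\quad W_M=\sum_m\hat W_mU_M^m,\qquad\text{where } D=\diag(m)_{|m|<M/2}.
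\]
By assumption, the spectrum of $S_h$ lies on the unit circle along a sequence of nonzero steps $h\to0$. The function \eqref{phi} of the restricted pair vanishes along this sequence, hence for all $h$. Since $W$ can be rescaled, we obtain
\begin{equation}\label{sector}
 \tr w\big(t(D+\theta)^2,W_M\big)=\tr\widetilde w\big(t(D+\theta)^2,W_M\big)
\end{equation}
for all purely imaginary $t\neq0$ and all purely imaginary trigonometric polynomials $W$.

For fixed $M$, the numbers $\theta=k_0/L$ are dense in $(-\frac12,\frac12)$. By holomorphy, \eqref{sector} therefore holds for all complex $t$ and $\theta$ and all complex trigonometric polynomials $W$. Cancel the common factor $\e^{t\theta^2}$, take $\theta=\pi i/t$, and let $t\to0$. This gives
\begin{equation}\label{transport}
 \tr w(2\pi iD,W_M)=\tr\widetilde w(2\pi iD,W_M)\qquad\text{for all odd }M .
\end{equation}

Now take $W=\sum_{l=1}^r\varepsilon_l\e^{im_lx}$ with $\sum_lm_l=0$. Let $T_M$ be the coefficient of $\varepsilon_1\cdots\varepsilon_r$ in $w(2\pi iD,W_M)$. We use \eqref{inter}, in which $\e^{2\pi iD}=I$. Since the matrices $\e^{2\pi ic_jD}$ and $U_M$ are unitary, $\|T_M\|$ is bounded independently of $M$.

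As long as no index wraps around, $\e^{2\pi icD}U_M^m\e^{-2\pi icD}$ acts on basis vectors as $\e^{2\pi icm}U_M^m$, and these operators commute. Consider a basis vector whose index is farther than $\sum_l|m_l|$ from $\pm M/2$. On it, $T_M$ acts as the coefficient of $\varepsilon_1\cdots\varepsilon_r$ in $\exp\big(\sum_l\varepsilon_l\hat\beta(m_l)U_M^{m_l}\big)$, that is, as the scalar $\prod_l\hat\beta(m_l)$. Therefore
\[
 \tr T_M=M\prod_l\hat\beta(m_l)+\cO(1).
\]
The same holds for $\widetilde w$, with $\beta'$ in place of $\beta$. Letting $M\to\infty$ in \eqref{transport}, we obtain the hypothesis of Lemma \ref{l4}(ii), and (C) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
We may take $w$ reduced. By \eqref{power} and primitivity, $w=v\widetilde v$ with $v(X,0)=\e^{X/2}$.

\emph{Step 1: a Jordan block.} By Lemma \ref{l4}(i), there are $m_1,\dots,m_n\in\Sigma$ with sum $1$. In $\C^{n+1}$, with basis $e_0,\dots,e_n$, let
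\[
 A=\diag(\mu_0,\dots,\mu_n),\qquad \mu_0=2\pi,\quad\mu_n=0,
\]
and let $J$ be the nilpotent matrix whose only nonzero entries are $J_{l-1,l}=1$. The matrix $T=w(iA,iJ)$ is upper triangular, with diagonal entries $\e^{i\mu_l}$. Let $\Gamma$ be the minor of $T-I$ obtained by deleting the first column and the last row. It is an entire function of $(\mu_1,\dots,\mu_{n-1})$.

At the point where $\mu_{l-1}-\mu_l=2\pi m_l$ for all $l$, the matrix $T-I$ is strictly upper triangular. By \eqref{inter}, $T_{l-1,l}=i\hat\beta(m_l)$ there, so $\Gamma=\prod_li\hat\beta(m_l)\ne0$. Thus $\Gamma\not\equiv0$, and we can fix $\mu_1,\dots,\mu_{n-1}\in(0,2\pi)$ with $\Gamma\ne0$. For this choice, $T-I$ has rank $n$.

\emph{Step 2: a real symmetric perturbation.} For small real $\varepsilon$ and $x$, put
\[
 B=\varepsilon(J+J^T)+x\,e_0e_0^T,\qquad S=w(iA,iB).
\]
For $B=0$, the eigenvalue $1$ of $S$ has multiplicity two. Let $E$ be the spectral subspace of $S$ for its two eigenvalues near $1$. It depends continuously on $(\varepsilon,x)$.

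If $\varepsilon\ne0$, conjugation by $\diag(1,\varepsilon,\dots,\varepsilon^n)$ turns $S$ into $w\big(iA,i(J+\varepsilon^2J^T+xe_0e_0^T)\big)$. This matrix tends to $T$ as $(\varepsilon,x)\to0$. Hence $S-\lambda I$ has rank at least $n$ for $\lambda$ near $1$. In particular, \emph{$S|_E$ is not a scalar} for small $(\varepsilon,x)$ with $\varepsilon\ne0$.

\emph{Step 3: the collision.} By Lemma \ref{l1}(i), $S$ preserves the Hermitian form $Q=\re\big(v(iA,iB)^{-1}\big)$. For $B=0$ we have $Q=\cos(A/2)$, which equals $\diag(-1,1)$ on the span of $e_0$ and $e_n$. Project $e_0$ and $e_n$ onto $E$ with the Riesz projector, and orthonormalize them with respect to $Q$. This gives a continuous basis of $E$ in which $Q|_E=\diag(-1,1)$. The matrix $-i\log(S|_E)$ is self-adjoint with respect to this form, so
\[
 -i\log(S|_E)=\begin{pmatrix}y_0&z\\-\overline z&y_1\end{pmatrix},\qquad y_0,y_1\in\R,
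\]
with entries continuous in $(\varepsilon,x)$. For $\varepsilon=0$ everything is diagonal, and $y_0-y_1=x$.

Fix a small $x_0>0$. For small $\varepsilon\ne0$, the intermediate value theorem provides $x\in(-x_0,x_0)$ with $y_0=y_1$. By Step 2, $z\ne0$ at this point. The eigenvalues of $S|_E$ are then $\e^{iy_0\pm|z|}$, so $\rho(S)>1$. Both $x_0$ and $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\paragraph{Remark.} If a method as in Theorem \ref{t6} has $\hat\beta(1)\ne0$, the instability already occurs for \eqref{ps}. Take $N$ even, $h=16\pi/N^2$ and $V=\varepsilon\cos(Nx/2)$, so that $h\|A\|=2\pi$. The modes $0$ and $N/2$ span an invariant plane. Since $\beta'$ is the translate of $\beta$ by $\frac12$, we have $\hat\beta(1)\hat\beta(-1)=-|\hat\beta(1)|^2$. By \eqref{inter}, the eigenvalues of $S_h$ on this plane are $1\pm\varepsilon h|\hat\beta(1)|+\cO(\varepsilon^2)$ as $\varepsilon\to0$. The potential in this example depends on $N$. We do not determine the exact threshold for a fixed potential.

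\end{document}
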